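\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\arity}{\mathit{ar}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\conv}{\leftrightarrow^{*}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}
\newcommand{\gtm}{\succ_{mul}}
\newcommand{\gem}{\succeq_{mul}}
\newcommand{\expr}[1]{\lceil #1\rceil}
\newcommand{\ec}[5]{(#1\,;\ #2\approx #3\,;\ #4)\ [#5]}
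\setlist[itemize]{label=$\triangleright$,leftmargin=1.5em}

\begin{document}

\title[Soundness and Completeness of Rewriting Induction]
{Soundness and Relative Completeness of Rewriting Induction for LCSTRSs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rewriting Induction (RI) derives inductive theorems of a rewrite system by
well-founded induction. Hagens and Kop introduced Bounded RI for Logically
Constrained Simply-typed Term Rewriting Systems (LCSTRSs) and proved it sound for
weakly normalizing, quasi-reductive systems.

We turn this implication into an equivalence. If such a system is finite and its
theory is computable, then an equation is an inductive theorem if and only if
Bounded RI proves it in a conservative extension. The extension and the ordering
depend only on the signature. We also prove soundness of their proposed Unbounded
RI, after a necessary correction to its ordering condition. This calculus is
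strictly stronger, and for a suitable instance of it the equivalence needs no
normalization or quasi-reductivity assumption.

For terminating, ground confluent, quasi-reductive integer programs without
recursive data, Bounded RI is complete with no extension at all. This fails if
termination, ground confluence or the restriction on data is dropped.
\end{abstract}

\maketitle

\section{Introduction}

An equation is an \emph{inductive theorem} of a rewrite system if all its ground
instances are convertible. When the system models a program, such an equation
expresses that two computations agree on every input. Rewriting Induction (RI),
due to Reddy~\cite{Red90}, is a calculus for proving these equations. It has been
adapted to non-orientable equations~\cite{Aot06}, to constrained
rewriting~\cite{FKN17} and to higher-order constrained rewriting~\cite{HK24}.
Our starting point is the \emph{Bounded RI} of Hagens and Kop~\cite{HK26}. Their
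main theorem \cite[Theorem~3.6]{HK26} states that, in a weakly normalizing and
quasi-reductive LCSTRS,
\[
\text{provable by Bounded RI}\quad\Longrightarrow\quad\text{inductive theorem}.
\]

\para{Why completeness?}
An unsuccessful proof attempt may lack a lemma, an ordering or an auxiliary
function, or the equation may be out of reach of the calculus. Soundness does not
tell these situations apart. Neither does the result called completeness in
\cite{FKN17,HK26}, which says that derived \emph{refutations} are correct. In this
paper, completeness always means the converse of the implication above. Like
Cook's theorem for Hoare logic~\cite{Coo78}, it has to be a relative result.
Inductive theorems are not recursively enumerable, and the side conditions of RI
refer to truth in the underlying theory and to well-foundedness.

\para{Goals.}
We address three questions.
\begin{itemize}
\item \emph{What does soundness require of the ordering?} In Bounded RI, a
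  quasi-order $\succeq$ must contain the rewrite relation and the subterm
  relation. A more liberal \emph{Unbounded RI} is proposed, without proof, in
  \cite[Section~10]{HK26}.
\item \emph{Is every inductive theorem provable when auxiliary functions are
  allowed?} These functions should be fixed in advance, since otherwise one could
  add the desired equation as a rule.
\item \emph{When is every inductive theorem provable in the given signature?}
\end{itemize}

\para{Earlier work.}
Work following \cite{HK26} concerns lemma generation~\cite{HK26b} and
existentially quantified equations~\cite{NNK26}. We know of no earlier
completeness theorem, in our sense, for constrained RI. Several of our ingredients
are familiar from other settings. The soundness proof is an infinite descent over
weighted instances, as in \cite{Wir04} and in cyclic equational
reasoning~\cite{JOR22}. Expressing computations in arithmetic underlies relative
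completeness in \cite{Coo78,SCM19}, and reasoning about coded terms through a
decoding function is the reflection method of~\cite{BM81}. Bergstra and
Heering~\cite{BH94} use hidden sorts and functions to make all valid equations
derivable without induction, which is possible only for recursively enumerable
equational theories. Unprovability results for other induction calculi are given
in \cite{HW18,HV22}.

\para{Paper setup and contributions.}
Section~\ref{sec:prelim} recalls LCSTRSs and Bounded RI. The rest of the paper is
organized as follows.
\begin{itemize}
\item Section~\ref{sec:RI} states the positive results.
  \begin{itemize}[label=--]
  \item Unbounded RI is sound (Theorem~\ref{thm:sound}), which contains
    \cite[Theorem~3.6]{HK26}. The ordering condition suggested in \cite{HK26} must
    be imposed under contexts (Example~\ref{ex:unsound}).
  \item RI proves exactly the inductive theorems, given one extension and one
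    ordering per signature (Theorem~\ref{thm:complete}). Neither termination nor
    confluence is assumed.
  \item For a class of integer programs, no extension is needed
    (Theorem~\ref{thm:flat}).
  \end{itemize}
\item Section~\ref{sec:proofs} contains the proofs.
\item Section~\ref{sec:limits} refutes completeness in the given signature in
  three ways, each time for all choices of lemmas and orderings. One of the
  examples separates Unbounded from Bounded RI.
\item Section~\ref{sec:gc} shows that the ground confluence criterion of
  \cite{HK26} is also necessary for integer programs without recursive data.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Logically Constrained Simply-typed Term Rewriting Systems}
We use the definitions of \cite{GK24} in the form given in \cite{HK26}.

\para{Terms.}
Terms are simply typed and are built from variables and symbols of a signature
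$\Sigma$ by application. Both $s$ and $t$ are strict subterms of $s\ t$, written
$s\ t\rhd s$ and $s\ t\rhd t$, and the hole of a context may be at the head of an
application. Some sorts and some first-order symbols belong to a \emph{theory},
which gives each ground theory term $t$ an interpretation $\sem t$. The theory
symbols of base type are the \emph{values}; they correspond one-to-one to the
elements of the theory sorts. The theory contains the booleans, conjunction, and
equality on each theory sort.

A type is \emph{inhabited} if it has a ground term. We only use variables of
inhabited types, and a \emph{ground substitution} maps every variable to a ground
term.\footnote{Some such convention is tacit in \cite{HK26}. Without it,
(Hypothesis) could introduce a variable that has no ground instance, after which
(Case) would remove the goal.}

\para{Rewrite rules.}
A \emph{constraint} is a boolean theory term whose variables have theory sorts. A
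substitution $\gamma$ \emph{respects} $\varphi$ if it maps $\Var(\varphi)$ to
values and makes $\varphi$ true. We write $\psi\models^\delta\varphi$ if $\delta$
maps $\Var(\varphi)$ to values and variables of $\psi$, and $\psi$ implies
$\varphi\delta$. A rule $\ell\to r\ [\varphi]$ has
$\ell=\sy f\ \ell_1\cdots\ell_k$ and
$\Var(r)\subseteq\Var(\ell)\cup\Var(\varphi)$. The number $k=\arity(\sy f)$
depends only on $\sy f$, and $\arity(\sy f)=\infty$ if $\sy f$ has no rule.

The \emph{rules of} an LCSTRS $\LL=(\Sigma,\RR)$ are those in $\RR$, whose
left-hand sides are not theory terms, together with a calculation rule
$\sy f\ \vec x\to y\ [y=\sy f\ \vec x]$ for each theory symbol $\sy f$ that is not
a value. They generate the steps $C[\ell\gamma]\to C[r\gamma]$ with $\gamma$
respecting $\varphi$. Conversions $\conv$ are taken within the ground terms. An
equation $s\approx t\ [\psi]$ is an \emph{inductive theorem} if
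$s\gamma\conv t\gamma$ for all ground $\gamma$ that respect $\psi$.

\para{Semi-constructor terms.}
These are the variables, and the terms $\sy f\ s_1\cdots s_n$ with
$n<\arity(\sy f)$ in which all $s_i$ are semi-constructor terms. They are
irreducible. We abbreviate ``ground semi-constructor'' to \emph{gsc}. A system is
\emph{quasi-reductive} if all irreducible ground terms are gsc. We call it
\emph{normalizing} if every ground term reduces to a gsc term. Every weakly
normalizing, quasi-reductive system is normalizing.

\subsection{Bounded Rewriting Induction}
An \emph{ordering pair} $(\succ,\succeq)$ on ground terms consists of a
well-founded strict order and a quasi-order containing it, such that
${\succ}\cdot{\succeq}$ and ${\succeq}\cdot{\succ}$ are contained in $\succ$. It is
a \emph{bounding pair} if $\succeq$ contains $\to$ and $\rhd$. We add an element
$\bullet$ strictly above all terms. We write $s\succ t\ [\psi]$ if
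$s\gamma\succ t\gamma$ for all ground $\gamma$ respecting $\psi$, and likewise for
$\succeq$.

For two-element multisets, $A\gem B$ holds if one element of $A$ is $\succ$ both
elements of $B$, or if the elements can be matched so that $\succeq$ holds in both
pairs. For $A\gtm B$, the second alternative must have $\succ$ in at least one
pair. This is again an ordering pair \cite[Section~4.2]{HK26}.

An \emph{equation context} $\kappa=\ec{\varsigma}{s}{t}{\tau}{\psi}$ is an equation
with two \emph{bounds} $\varsigma,\tau$, each a term or $\bullet$. It is
\emph{bounded} if $\varsigma\succeq s\ [\psi]$ and $\tau\succeq t\ [\psi]$. A proof
state $(\EE,\HH)$ consists of a set of equation contexts and a set of equations.
Fix a bounding pair. A step $\vdash$ of Bounded RI applies one of the following
rules, where $\kappa\in\EE$ may be read in either direction.
\begin{itemize}
\item \textbf{(Simplify)} If $s=C[\ell\delta]$ for a rule $\ell\to r\ [\varphi]$
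  with $\psi\models^\delta\varphi$, replace $s$ by $C[r\delta]$.
\item \textbf{(Case)} Replace $\kappa$ by the contexts
  $\ec{\varsigma\delta}{s\delta}{t\delta}{\tau\delta}{\psi\delta\wedge\varphi}$,
  where $(\delta,\varphi)$ ranges over a \emph{cover set}. This means that each
  $\delta$ maps $\Var(\psi)$ to variables and values, and that every gsc
  substitution respecting $\psi$ agrees on $\Var(\kappa)$ with $\delta\theta$, for
  one of the pairs $(\delta,\varphi)$ and some $\theta$ respecting
  $\psi\delta\wedge\varphi$.
\item \textbf{(Delete)} Remove $\kappa$ if $s=t$ or $\psi$ is unsatisfiable.
\item \textbf{(Context)} If $s=f\ s_1\cdots s_n$ and $t=f\ t_1\cdots t_n$ with
  $n>0$, where $f$ is a variable or $n<\arity(f)$, replace $\kappa$ by the contexts
  $\ec{\varsigma}{s_i}{t_i}{\tau}{\psi}$.
\item \textbf{(Induct)} Replace $\kappa$ by $\ec sstt\psi$ and add
  $s\approx t\ [\psi]$ to $\HH$.
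\item \textbf{(Hypothesis)} If $s=C[\ell\delta]$, where $\HH$ contains
  $\ell\approx r\ [\varphi]$ in either direction and $\psi\models^\delta\varphi$,
  replace $s$ by $C[r\delta]$. This requires $\varsigma\succeq C[r\delta]\ [\psi]$,
  and that some $\pi\in\{\varsigma,\tau\}$ has both $\pi\succ\ell\delta\ [\psi]$
  and $\pi\succ r\delta\ [\psi]$.
\item \textbf{($\HH$-Delete)} Remove $\kappa$ if $s=C[\ell\delta]$ and
  $t=C[r\delta]$, with $\ell\approx r\ [\varphi]\in\HH$ and
  $\psi\models^\delta\varphi$. This requires $\varsigma\succ\ell\delta\ [\psi]$ or
  $\tau\succ r\delta\ [\psi]$.
\item \textbf{(Generalize)} Replace $\kappa$ by a bounded context
  $\ec{\varsigma'}{s'}{t'}{\tau'}{\psi'}$ such that for every gsc $\gamma$
  respecting $\psi$, some ground $\delta$ respecting $\psi'$ has
  $s\gamma=s'\delta$, $t\gamma=t'\delta$,
  $\varsigma\gamma\succeq\varsigma'\delta$ and $\tau\gamma\succeq\tau'\delta$.
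  The rule (Alter) of \cite{HK26} is a special case.
\item \textbf{(Postulate)} Add any context whose bounds are both $\bullet$ to $\EE$.
\end{itemize}
The calculus \emph{proves} $s\approx t\ [\psi]$ if
$(\{\ec\bullet st\bullet\psi\},\emptyset)\vdash^*(\emptyset,\HH)$ for some $\HH$.
If a derivation starts with bounded contexts, then all its contexts are bounded
\cite[Lemma~4.2]{HK26}.

\subsection{Effective systems}
An LCSTRS is \emph{effective} if it has finitely many sorts, rules and non-value
symbols, and its values are numbered so that each theory sort is a decidable set
and each theory symbol is computable. This includes finite unconstrained systems.
An \emph{integer LCSTRS} is an effective one whose theory is the one used
throughout \cite{HK26}: the sorts $\sy{int}$ and $\sy{bool}$, with $+,-,*$, the
comparisons and the boolean connectives.

We write r.e.\ for recursively enumerable, and use the theorem of Matiyasevich,
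Robinson, Davis and Putnam.

\begin{thm}[see \cite{Mat93}]\label{thm:mrdp}
From an index of an r.e.\ set $P\subseteq\mathbb Z^k$ one can compute a polynomial
$F$ with integer coefficients such that $\vec x\in P$ if and only if
$F(\vec x,\vec z)=0$ for some integers $\vec z$.
\end{thm}

A constraint \emph{expresses} a relation $P(\vec y)$ between values if it contains
the variables $\vec y$, and $P(\vec y)$ holds exactly when its other variables,
called \emph{auxiliary}, can be given values that make it true. We write $\expr P$
for such a constraint. In an integer LCSTRS every r.e.\ relation is expressible:
apply Theorem~\ref{thm:mrdp}, and link each boolean variable $y$ to an auxiliary
integer $m$ by the conjunct $y\Leftrightarrow(m=0)$.

\section{Rewriting Induction}\label{sec:RI}

\subsection{Unbounded Rewriting Induction}
The rules (Case) and (Generalize) only inspect gsc substitutions. A soundness
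proof must therefore pass from arbitrary ground substitutions to gsc ones without
increasing the bounds. It turns out that nothing else has to connect the ordering
with the rewrite relation.

\begin{defi}[Basis]
A \emph{basis} is a set $\GG$ of ground terms with a map $u\mapsto u\nf$ from
ground terms to $\GG$, such that $u\conv u\nf$ for all $u$ and $v\nf=v$ for all
values $v$. A \emph{$\GG$-substitution} maps every variable into $\GG$. An ordering
pair is \emph{compatible} with the basis if $C[u]\succeq C[u\nf]$ for all ground
terms $C[u]$.
\end{defi}

In a normalizing system the gsc terms form a basis, with $u\nf$ any chosen gsc
reduct of $u$. In every system the set of all ground terms is a basis, with
$u\nf=u$.

\begin{defi}[Unbounded RI]
Fix a basis $\GG$ and a compatible ordering pair. \emph{Unbounded RI over $\GG$} is
obtained from Bounded RI by three changes.
\begin{itemize}
\item (Case) and (Generalize) use $\GG$-substitutions in place of gsc
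  substitutions, and the result of (Generalize) need not be bounded.
\item (Induct) requires
  $\ms{\varsigma\gamma,\tau\gamma}\gem\ms{s\gamma,t\gamma}$.
\item The only ordering requirement of (Hypothesis) and ($\HH$-Delete) is
  $\ms{\varsigma\gamma,\tau\gamma}\gtm\ms{\ell\delta\gamma,r\delta\gamma}$.
\end{itemize}
In the last two items, $\gamma$ ranges over the $\GG$-substitutions respecting
$\psi$.
\end{defi}

The multiset conditions are those proposed in \cite[Section~10]{HK26}. The basis,
the compatibility condition and the restriction of the requirements to
$\GG$-substitutions are added here.

\begin{thm}[Soundness]\label{thm:sound}
Let $\LL$ be any LCSTRS with a basis $\GG$ and a compatible ordering pair. If
$(\EE,\emptyset)\vdash^*(\emptyset,\HH)$ in Unbounded RI over $\GG$, then every
equation in this derivation is an inductive theorem.

If $\LL$ is normalizing, then every Bounded RI derivation that starts with bounded
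contexts is an Unbounded RI derivation over the gsc terms.
\end{thm}

In \cite{HK26} it is suggested that the condition $u\succeq u\nf$ for all ground
$u$ would suffice. Without closure under contexts, it does not.

\begin{exa}\label{ex:unsound}
Take a sort with the single constructor $\sy a$, a second sort with constructors
$\sy{ok}$ and $\sy{fail}$, and the rules $\sy{id}\ x\to x$ and
$\sy f\ \sy a\to\sy{fail}$, where $\sy{id}$ acts on the first sort. Use the gsc
terms as basis. Compare terms by rank, giving $\sy f\ \sy a$ rank $1$ and all other
ground terms rank $0$. Then $u\succeq u\nf$ for all $u$, and $\succeq$ contains
$\rhd$.

Put $\sy{id}\ x\approx x$ in $\HH$ by (Postulate), (Induct), (Simplify) and
(Delete). Now start on the false equation $\sy f\ x\approx\sy{ok}$. (Induct) and
(Case) give $(\sy f\ \sy a\,;\ \sy f\ \sy a\approx\sy{ok}\,;\ \sy{ok})$.
(Hypothesis) changes the left-hand side to $\sy f\ (\sy{id}\ \sy a)$, and
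($\HH$-Delete) removes the result because
$\sy f\ \sy a\succ\sy f\ (\sy{id}\ \sy a)$.
\end{exa}

\subsection{Completeness}
Our main result is the following equivalence. Item~(4) concerns Bounded RI as it
is defined in \cite{HK26}, with no change to its rules.

\begin{thm}[Soundness and completeness]\label{thm:complete}
Let $\LL=(\Sigma,\RR)$ be an effective LCSTRS. There are an effective extension
$\LL^+=(\Sigma^+,\RR\cup\mathcal Q)$, a bounding pair $(\succ,\succeq)$ for $\LL^+$
and a basis $\GG^+$ compatible with it, where $\Sigma^+$, $\mathcal Q$,
$(\succ,\succeq)$ and $\GG^+$ do not depend on $\RR$, such that for every equation
$e$ over $\Sigma$ the following are equivalent:
\begin{enumerate}
\item $e$ is an inductive theorem of $\LL$;
\item $e$ is an inductive theorem of $\LL^+$;
\item Unbounded RI over $\GG^+$ proves $e$ in $\LL^+$ with $(\succ,\succeq)$.
\end{enumerate}
If $\LL$ is normalizing, in particular if it is weakly normalizing and
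quasi-reductive, then $\LL^+$ is normalizing and these are also equivalent to:
\begin{enumerate}[start=4]
\item Bounded RI proves $e$ in $\LL^+$ with $(\succ,\succeq)$.
\end{enumerate}
If $\LL$ is terminating, then so is $\LL^+$.
\end{thm}

The extension adds a fresh copy of the integers and functions that encode and
decode terms. In the derivation that we construct, only one side condition depends
on the truth of $e$, and it is a statement of the theory. This burden can instead
be placed entirely on the ordering.

\begin{prop}[Completeness relative to the ordering]\label{prop:order}
Let $\LL$ be effective and normalizing. From an equation $e$ over $\Sigma$ one can
compute a candidate proof of $e$ in $\LL^+$ that satisfies all side conditions of
Bounded RI except possibly its ordering requirements. Some bounding pair satisfies
these requirements if and only if $e$ is an inductive theorem.
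\end{prop}

For a natural class of programs, the given signature and the simplest ordering are
already enough. Call an LCSTRS \emph{flat} if the size of its gsc terms is bounded,
where a value has size $1$. An effective system whose symbols only take integer and
boolean arguments is flat. More generally, so is an effective first-order system
with non-recursive constructors, such as tuples or $\sy{return}$ and $\sy{error}$.
The defined functions may be recursive in any way.

\begin{thm}[Completeness without auxiliary symbols]\label{thm:flat}
Let $\LL$ be a flat, terminating, ground confluent, quasi-reductive integer LCSTRS.
Let ${\succ}=({\to}\cup{\rhd})^+$ and ${\succeq}=({\to}\cup{\rhd})^*$. An equation
is an inductive theorem if and only if Bounded RI proves it in $\LL$ with
$(\succ,\succeq)$.
\end{thm}

\section{Proofs}\label{sec:proofs}

This section has four parts.
\begin{itemize}
\item Section~\ref{sec:pf-sound} describes what a derivation does to a single
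  ground instance. This gives Theorem~\ref{thm:sound}, and is used again in
  Section~\ref{sec:limits}.
\item Section~\ref{sec:ext} constructs $\LL^+$ and its bounding pair.
\item Section~\ref{sec:pf-complete} proves Theorem~\ref{thm:complete} and
  Proposition~\ref{prop:order}.
\item Section~\ref{sec:pf-flat} proves Theorem~\ref{thm:flat}.
\end{itemize}

\subsection{Soundness of Unbounded Rewriting Induction}\label{sec:pf-sound}
Fix an Unbounded RI derivation $(\EE_1,\HH_1)\vdash\dots\vdash(\EE_N,\HH_N)$ over
$\GG$ with $\HH_1=\emptyset$ and $\EE_N=\emptyset$.

\begin{defi}[Instance]
An \emph{instance} is a triple $I=(i,\kappa,\gamma)$, where
$\kappa=\ec\varsigma st\tau\psi\in\EE_i$ and $\gamma$ is a ground substitution
respecting $\psi$. Its \emph{sides} are $s\gamma$ and $t\gamma$, in either order,
and its \emph{weight} is $w(I)=\ms{\varsigma\gamma,\tau\gamma}$. Its \emph{stage}
is $2i+1$ if $\gamma$ is a $\GG$-substitution and $2i$ otherwise. An instance $J$ is
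a \emph{successor} of $I$ if it has a greater stage and $w(I)\gem w(J)$. It is
\emph{below} $I$ if it is a successor of $I$ or $w(I)\gtm w(J)$.
\end{defi}

The relation ``below'' is well-founded. Along a descending sequence the weight
never increases, so it decreases strictly only finitely often. After that the stage
increases at every step, but it cannot exceed $2N+1$.

\begin{lem}[Decomposition]\label{lem:dec}
For every instance $I=(i,\kappa,\gamma)$, with sides $u,v$ in a suitable order, one
of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $u=v$.
\item Some successor has sides $u,v$.
\item $(i,\kappa,\gamma\nf)$ is a successor, where $\gamma\nf$ maps $x$ to
  $\gamma(x)\nf$.
\item $u\to u'$, and some successor has sides $u',v$.
\item $u=a\ u_1\cdots u_n$ and $v=a\ v_1\cdots v_n$ with $n>0$, and for each $j$
  some successor has sides $u_j,v_j$.
\item $u=C[p]$, and some instance $J$ has sides $p,q$ with
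  $w(I)\gtm w(J)=\ms{p,q}$. For $u'=C[q]$, either $u'=v$, or step $i$ applies
  (Hypothesis) to $\kappa$ and some successor has sides $u',v$.
\end{enumerate}
In (d)--(f), $\gamma$ is a $\GG$-substitution and the successors also use $\gamma$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ is not a $\GG$-substitution. Since values are fixed by $\nf$,
the substitution $\gamma\nf$ respects $\psi$. Applying compatibility to one
variable occurrence at a time gives $\varsigma\gamma\succeq\varsigma(\gamma\nf)$
and $\tau\gamma\succeq\tau(\gamma\nf)$. So (c) holds.

Now let $\gamma$ be a $\GG$-substitution. We have $i<N$. If $\kappa\in\EE_{i+1}$,
then (b) holds. Otherwise step $i$ acts on $\kappa$. The rules (Delete), (Simplify)
and (Context) give (a), (d) and (e). For (Case), (Generalize) and (Induct), the side
condition supplies an instance in $\EE_{i+1}$ with the same sides and no greater
weight, which is (b).

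Finally, let (Hypothesis) or ($\HH$-Delete) use $\ell\approx r\ [\varphi]$ and
$\delta$. As $\HH_1=\emptyset$, this equation was added by (Induct), so
$\ec\ell\ell rr\varphi$ occurs in some $\EE_j$, in one of its two directions. The
ground substitution $\delta\gamma$ respects $\varphi$ and so yields an instance $J$
with $p=\ell\delta\gamma$ and $q=r\delta\gamma$. The ordering requirement says that
$w(I)\gtm w(J)$. This is (f).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
We show by well-founded induction that the sides of each instance $I$ are
convertible. All other instances named in Lemma~\ref{lem:dec} are below $I$. Cases
(a), (b), (d) and (e) follow at once. In (c) we have
$s\gamma\conv s(\gamma\nf)\conv t(\gamma\nf)\conv t\gamma$. In (f) we have
$u=C[p]\conv C[q]\conv v$.

For the second claim, a bounding pair is compatible with the gsc basis because
$\succeq$ contains $\to$. All contexts in the derivation are bounded, which gives
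the new requirement of (Induct). The condition on $\pi$ in (Hypothesis) implies the
multiset condition. In ($\HH$-Delete), boundedness gives
$\varsigma\succeq\ell\delta\ [\psi]$ and $\tau\succeq r\delta\ [\psi]$, and the
rule makes one of the two strict.
\end{proof}

\subsection{The extension}\label{sec:ext}
Let $\LL$ be effective. We call its types, symbols and terms \emph{old}. There are
finitely many inhabited old types, and $\sigma,\rho$ range over them. For each
$\sigma$, fix a computable surjection $T_\sigma$ from $\mathbb Z$ onto the old
ground terms of type $\sigma$. We usually omit type subscripts.

\para{New theory symbols.}
Add a theory sort $\sy{code}$, interpreted as $\mathbb Z$, with its own values and
its own symbols $+$, $*$ and $=$. For each old theory sort $\iota$, add a theory
symbol $\sy{val}_\iota::\sy{code}\to\iota$, interpreted as a computable surjection.
Every r.e.\ relation between values is now expressible: link each old variable $y$
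to an auxiliary code $m$ by the conjunct $y=\sy{val}\ m$, and apply
Theorem~\ref{thm:mrdp}. We do not reuse an existing sort of integers, since $\RR$
might make two of its values convertible.

\para{New term symbols and rules.}
Add a \emph{quote sort} $Q_\sigma$ for each $\sigma$, and the symbols
\begin{gather*}
\sy{quote}::\sy{code}\to Q_\sigma,\qquad
\sy{enc}::\sigma\to Q_\sigma,\qquad
\sy{dec}::Q_\sigma\to\sigma,\\
\sy{app}::Q_{\sigma\to\rho}\to Q_\sigma\to Q_\rho,\qquad
\sy{tick}::\sigma\to\sy{code}\to\sigma,
\end{gather*}
where $\sy{app}$ is added whenever $\sigma\to\rho$ is inhabited. Write $D(n)$ for
$\sy{dec}\ (\sy{quote}\ n)$. The finite set $\mathcal Q$ consists of the following
rules, at all types for which they are well-typed:
\[
\begin{array}{lrcll}
\textbf{(Q1)}&\sy{enc}\ a&\to&\sy{quote}\ n&[\expr{T(n)=a}]\\
\textbf{(Q2)}&\sy{enc}\ (\sy f\ x_1\cdots x_j)&\to&
 \multicolumn{2}{l}{\sy{app}\ (\sy{enc}\ (\sy f\ x_1\cdots x_{j-1}))\ (\sy{enc}\ x_j)}\\
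\textbf{(Q3)}&\sy{app}\ (\sy{quote}\ n_1)\ (\sy{quote}\ n_2)&\to&\sy{quote}\ n
 &[\expr{T(n)=T(n_1)\ T(n_2)}]\\
\textbf{(Q4)}&D(n)&\to&a&[\expr{T(n)=a}]\\
\textbf{(Q5)}&D(n)&\to&D(n_1)\ D(n_2)&[\expr{T(n)=T(n_1)\ T(n_2)}]\\
\textbf{(Q6)}&\sy{dec}\ (\sy{enc}\ x)&\to&x\\
\textbf{(Q7)}&\sy{tick}\ x\ k&\to&x
\end{array}
\]
Here $\sy f$ is an old non-value symbol and $j\geq1$. The term $a$ is either an old
non-value symbol or a variable of an old theory sort; in the latter case it is a
variable of the constraint. The \emph{new rules} are $\mathcal Q$ and the
calculation rules of the new theory symbols.

\para{Erasure.}
A ground term of sort $\sy{code}$ is built from values, $+$ and $*$. It therefore
has an interpretation, which reduction preserves. Inspecting the types shows that
every ground $\LL^+$-term of old type or quote sort has exactly one of the forms
below. Here $\sy f$ is any old symbol, $u,v$ have old types, $z,z'$ have quote
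sorts and $k,k'$ have sort $\sy{code}$. We define its \emph{erasure}, an old ground
term, by
\begin{gather*}
|\sy f|=\sy f,\qquad |u\ v|=|u|\ |v|,\qquad |\sy{dec}\ z|=|z|,\qquad
|\sy{tick}\ u\ k|=|u|,\\
|\sy{quote}\ k|=T(\sem k),\qquad |\sy{enc}\ u|=|u|,\qquad
|\sy{app}\ z\ z'|=|z|\ |z'|,
\end{gather*}
and by letting $|\sy{val}\ k|$ and $|k=k'|$ be the values of these theory terms.
For an old term $s$ and a ground substitution $\gamma$ we have
$|s\gamma|=s|\gamma|$, where $|\gamma|$ maps $x$ to $|\gamma(x)|$.

Every remaining ground term is a new symbol applied to fewer arguments than its
arity. These arguments have an old type, a quote sort or sort $\sy{code}$. We call
such a term \emph{partial}.

\begin{lem}\label{lem:erase}
Let $u$ be a ground $\LL^+$-term of old type or quote sort.
\begin{enumerate}
\item If $u\to v$ by a rule of $\LL$, then $|u|\to|v|$ in $\LL$. If $u\to v$ by a
  new rule, then $|u|=|v|$.
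\item By new rules alone, $u$ reduces to $|u|$ if its type is old, and otherwise to
  $\sy{quote}\ n$ for a value $n$ with $T(n)=|u|$.
\item The new rules terminate on all ground terms.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a root step with a rule of $\LL$, use $|s\gamma|=s|\gamma|$ and the fact
that erasure fixes old values. For a root step with a new rule, the two sides have
the same erasure by inspection. Any other step takes place in an argument of sort
$\sy{code}$, where it is a new calculation and preserves the interpretation, or in
a subterm whose erasure is kept by the defining clause. Induction on $u$ concludes.

(2) Let $t$ be an old ground term. By induction on $t$, (Q1)--(Q3) reduce
$\sy{enc}\ t$ to some $\sy{quote}\ n$ with $T(n)=t$, and (Q4)--(Q5) reduce $D(n)$
to $t$ whenever $T(n)=t$. The claim follows by induction on $u$, using (Q3), (Q7)
and calculation in the remaining cases.

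(3) Let $\|v\|$ be the number of symbol occurrences and applications in $|v|$.
Charge $2\|v\|$ for each occurrence of a subterm $\sy{enc}\ v$, charge $\|z\|$ for
each occurrence of a subterm $\sy{dec}\ z$, and charge $1$ for each occurrence of
$\sy{app}$, $\sy{tick}$ or a new calculation symbol. Each new rule lowers the total
charge of its redex. By (1), it does not change the charges of the surrounding
subterms.
\end{proof}

\begin{lem}[Conservativity]\label{lem:cons}
An equation over $\Sigma$ is an inductive theorem of $\LL$ if and only if it is one
of $\LL^+$. If $\LL$ is normalizing or terminating, then $\LL^+$ has the same
property.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:erase}(1), erasure maps an $\LL^+$-conversion between old ground
terms to an $\LL$-conversion between the same terms. Conversely, let
$s\approx t\ [\psi]$ be an inductive theorem of $\LL$, and let $\gamma$ be a ground
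$\LL^+$-substitution respecting $\psi$. Then $|\gamma|$ respects $\psi$, and
Lemma~\ref{lem:erase}(2) gives
$s\gamma\conv s|\gamma|\conv t|\gamma|\conv t\gamma$.

Let $\LL$ be normalizing. A ground term of old type reduces to its erasure and then
to an old gsc term, which is still gsc in $\LL^+$. Terms of sort $\sy{code}$ reduce
to values, and terms of a quote sort to gsc terms $\sy{quote}\ n$. In a partial term
it suffices to normalize the arguments.

Finally, suppose that $\LL^+$ has an infinite reduction. After instantiating its
variables and, for a partial term, passing to an argument, we may assume that it
consists of ground terms of old type or quote sort. By Lemma~\ref{lem:erase}(3) it
uses rules of $\LL$ infinitely often, so its erasure is an infinite reduction in
$\LL$.
\end{proof}

\para{The ordering and the basis.}
Let $\alpha$ map integers to ordinals. For a ground term $u$, let $\rk_\alpha(u)$
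be the maximum of $\alpha(\sem k)$ over all subterms $\sy{tick}\ v\ k$ of $u$, or
$0$ if there is none.

\begin{lem}\label{lem:rank}
For every $\alpha$, comparing terms by $\rk_\alpha$ gives a bounding pair for
$\LL^+$.
\end{lem}

\begin{proof}
We clearly obtain an ordering pair with ${\rhd}\subseteq{\succeq}$. Consider a step
$C[\ell\theta]\to C[r\theta]$ and a subterm $\sy{tick}\ v\ k$ of $C[r\theta]$. No
rule and no variable of a rule has type $\sigma\to\sy{code}\to\sigma$ or
$\sy{code}\to\sigma$, and no right-hand side contains $\sy{tick}$. So there are
three possibilities: the subterm is disjoint from the hole, it lies inside
$\theta(x)$ for some $x\in\Var(\ell)$, or it has the hole inside $v$ or $k$. In
each case $C[\ell\theta]$ has a subterm $\sy{tick}\ v'\ k'$ with
$\sem{k'}=\sem k$. Hence the rank does not increase.
\end{proof}

The bounding pair of Theorem~\ref{thm:complete} is the one for
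$\alpha(k)=\max(k,0)$. Let $\GG^+$ be the set of ground terms to which no new rule
applies, and let $u\nf\in\GG^+$ be a reduct of $u$ under the new rules. This is a
basis by Lemma~\ref{lem:erase}(3), and every bounding pair is compatible with it.
We will use the following fact:
\begin{equation}\label{eq:quote}
\parbox{0.8\textwidth}{If a term of a quote sort is gsc or belongs to $\GG^+$, then
it is $\sy{quote}\ n$ for a value $n$.}
\end{equation}
For gsc terms this follows from the arities, and for $\GG^+$ from
Lemma~\ref{lem:erase}(2).

\subsection{Completeness with auxiliary symbols}\label{sec:pf-complete}
The plan is to prove within RI that $D(n)\approx D(m)$ whenever $n$ and $m$ code
convertible terms, and then to reduce any goal to this lemma. All steps below are
correct both in Bounded RI and in Unbounded RI over $\GG^+$. Indeed, we only apply
(Induct) under the bounds $\bullet$, our (Hypothesis) steps meet the requirements
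of Bounded RI, and our (Case) and (Generalize) steps use no property of the
substitutions other than~\eqref{eq:quote}.

\para{Rules as hypotheses.}
For each of the finitely many rules $\ell\to r\ [\varphi]$ of $\LL^+$, apply
(Postulate), (Induct), (Simplify) and (Delete) to $\ell\approx r\ [\varphi]$. This
leaves no new goal and places the rule in $\HH$, where it can be used in both
directions.

\para{Chains.}
A \emph{chain} for a constraint $\psi$ is a finite sequence of terms with variables
in $\Var(\psi)$ whose neighbours have the form $C[\ell\delta]$ and $C[r\delta]$, in
either order, with $\ell\approx r\ [\varphi]\in\HH$ and
$\psi\models^\delta\varphi$. Suppose that a chain leads from $s$ to $t$, and that
$\varsigma\succ u\ [\psi]$ for each of its members $u$. Then
$\ec\varsigma st\tau\psi$ can be removed: follow the chain by (Hypothesis) with
$\pi=\varsigma$, and finish by (Delete). The ordering requirements hold because
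$\succeq$ contains $\rhd$.

\para{Splitting.}
Let $\chi_1,\dots,\chi_j$ be constraints whose variables are fresh or occur in
$\psi$. Suppose that every valuation satisfying $\psi$ extends to one satisfying
some $\chi_i$. Then the $\chi_i$, each paired with the identity substitution, form
a cover set. We call the resulting (Case) step \emph{splitting}, and for $j=1$
\emph{adding a witness}. It preserves chains. If $\psi$ entails an instance of an
r.e.\ relation $P$, then we can add the corresponding instance of $\expr P$, with
fresh auxiliary variables, as a witness. This makes a hypothesis with constraint
$\expr P$ applicable.

\medskip
Let $X$ be a set of old variables outside $\Var(\psi)$, and assign a code variable
$n_x\in\Var(\psi)$ to each $x\in X$. For an old term $u$ with variables in
$X\cup\Var(\psi)$, put
\[
u^\circ=u[x:=D(n_x)\mid x\in X]\qquad\text{and}\qquad
\widehat u=u[x:=T(n_x)\mid x\in X].
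\]
The first is an $\LL^+$-term. The second denotes an old ground term that depends
computably on the values of the variables of $\psi$.

\begin{lem}[Unfolding]\label{lem:unfold}
Let $n\in\Var(\psi)$, and suppose that $\psi$ entails $T(n)=\widehat u$. If
$u\in X$, suppose also that $n$ is the variable $n_u$. After adding witnesses,
there is a chain from $D(n)$ to $u^\circ$ in which $\sy{tick}$ does not occur.
\end{lem}

\begin{proof}
We use induction on $u$. If $u\in X$, then $D(n)=u^\circ$. If $u$ is a symbol or a
variable of $\psi$, add the witness for (Q4) and use that rule. Let $u=u_1\ u_2$.
Take $n_i=n_{u_i}$ if $u_i\in X$, and let $n_i$ be fresh otherwise. As $T$ is
surjective, we can add the witness $\expr{T(n)=T(n_1)\ T(n_2)}$. The constraint
then entails $T(n_i)=\widehat{u_i}$. Use (Q5), followed by the induction hypothesis
for $u_1$ and $u_2$.
\end{proof}

Convertibility of old ground terms is generated by the axioms $a\sim a$ for
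$a\in\Sigma$ and $\ell\gamma\sim r\gamma$ for the ground instances of rules of
$\LL$ that respect their constraints. The inference rules are symmetry,
transitivity, and the rule that infers $u_1\ u_2\sim v_1\ v_2$ from $u_1\sim v_1$
and $u_2\sim v_2$. Write $u\sim_k v$ if $u\sim v$ has a derivation of height at
most $k$, where an axiom has height $1$. This relation is r.e.\ in $u,v,k$. For
each $\sigma$, consider the equation
\begin{equation}\label{eq:refl}
\sy{tick}\ D(n)\ k\ \approx\ D(m)\qquad[\expr{T_\sigma(n)\sim_k T_\sigma(m)}].
\end{equation}
Suppose that these equations are in $\HH$, and that the current constraint entails
$T(n')\sim_j T(m')$. After adding a witness, (Q7) and \eqref{eq:refl} give the chain
\[
D(n'),\qquad \sy{tick}\ D(n')\ j,\qquad D(m'),
\]
which we call a \emph{jump of height $j$}.

\begin{lem}[Reflection]\label{lem:refl}
All equations \eqref{eq:refl} can be added to $\HH$ without leaving new goals.
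\end{lem}

\begin{proof}
Apply (Postulate) and (Induct) to all of them, and then (Simplify) with (Q7). Each
new goal has the form
\[
\ec{\sy{tick}\ D(n)\ k}{D(n)}{D(m)}{D(m)}{\psi},
\]
where $\psi$ entails $T(n)\sim_k T(m)$ and hence $k\geq1$. The left bound has rank
$k$. It therefore suffices to find a chain from $D(n)$ to $D(m)$ whose members have
rank less than $k$. Split according to the last inference in a derivation of
$T(n)\sim_kT(m)$. There are finitely many cases, each given by an r.e.\ condition.
\begin{itemize}
\item \emph{Symbol.} We have $T(n)=T(m)=a$, where $a$ is a non-value symbol, or a
  fresh constraint variable that stands for a value. Lemma~\ref{lem:unfold}
  connects both $D(n)$ and $D(m)$ to $a$.
\item \emph{Rule.} Let the rule be $\ell\to r\ [\varphi]$, with fresh variables,
  and let $X=\Var(\ell)\setminus\Var(\varphi)$. Choose the $n_x$ fresh, except that
  $n_r=m$ if $r\in X$. The constraint for this case is
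  $\varphi\wedge\expr{T(n)=\widehat\ell\text{ and }T(m)=\widehat r}$. Since $\ell$
  is not a variable, Lemma~\ref{lem:unfold} connects $D(n)$ to $\ell^\circ$ and
  $D(m)$ to $r^\circ$. The rule itself is in $\HH$, and it connects $\ell^\circ$ to
  $r^\circ$.
\item \emph{Symmetry.} We have $T(m)\sim_jT(n)$, where $j$ is a fresh variable with
  $j=k-1$. Use one jump backwards.
\item \emph{Transitivity.} We have $T(n)\sim_jT(n')\sim_jT(m)$, with $j=k-1$ and
  $j,n'$ fresh. Use two jumps.
\item \emph{Application.} There is one case for each argument type. With fresh
  variables and $j=k-1$, we have $T(n)=T(n_1)\ T(n_2)$, $T(m)=T(m_1)\ T(m_2)$ and
  $T(n_i)\sim_jT(m_i)$. Use (Q5) to reach $D(n_1)\ D(n_2)$, two jumps to reach
  $D(m_1)\ D(m_2)$, and (Q5) backwards to reach $D(m)$.
\end{itemize}
Every member of these chains has rank $0$ or $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
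Lemma~\ref{lem:cons} gives the equivalence of (1) and (2), and the two preservation
claims. By Theorem~\ref{thm:sound}, (3) implies (2), and so does (4) when $\LL$ is
normalizing. It remains to derive an inductive theorem $s\approx t\ [\psi]$ of
$\LL$.

Put the rules of $\LL^+$ and the equations \eqref{eq:refl} in $\HH$. The goal keeps
the bounds $\bullet$ from now on, so all ordering requirements hold. Let
$X=\Var(s,t)\setminus\Var(\psi)$.
\begin{enumerate}[label=(\roman*)]
\item By (Hypothesis) with (Q6), replace every occurrence of each $x\in X$ by
  $\sy{dec}\ (\sy{enc}\ x)$.
\item By (Generalize), replace each $\sy{enc}\ x$ by a fresh variable $z_x$. Given
  $\gamma$, the required substitution is obtained by mapping $z_x$ to
  $\sy{enc}\ \gamma(x)$.
\item By (Case), replace each $z_x$ by $\sy{quote}\ n_x$ and add the conjunct
  $n_x=n_x$, with $n_x$ fresh. This is a cover set by \eqref{eq:quote}. The equation
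  is now $s^\circ\approx t^\circ$.
\item Let $n=n_s$ if $s\in X$ and $m=n_t$ if $t\in X$, and let them be fresh
  otherwise. Add the witness
  $\expr{T(n)=\widehat s\text{ and }T(m)=\widehat t}$. Lemma~\ref{lem:unfold} gives
  chains from $s^\circ$ to $D(n)$ and from $D(m)$ to $t^\circ$.
\item Since $s\approx t\ [\psi]$ is an inductive theorem, we can add the witness
  $\expr{T(n)\sim_kT(m)}$ with $k$ fresh. A jump connects $D(n)$ to $D(m)$.
\end{enumerate}
We have a chain from $s^\circ$ to $t^\circ$, so the goal can be removed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Only step (v) used the truth of $e$, and we replace that step. Take a deterministic
machine that halts on a pair of old ground terms exactly when they are convertible.
Number its configurations by negative integers. Let $S(n,m,k)$ say that
$(T(n),T(m))$ is a ground instance of $e$ respecting its constraint, and that the
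machine reaches configuration $k$ on this input. This relation is r.e. Apply
(Postulate), (Induct) and (Simplify) to
\begin{equation}\label{eq:search}
\sy{tick}\ D(n)\ k\ \approx\ D(m)\qquad[\expr{S(n,m,k)}],
\end{equation}
and split into two cases. If $k$ is a halting configuration, then $T(n)\sim_jT(m)$
for some $j$, and we follow a jump of height $j$. Otherwise $S(n,m,k')$ holds for
the next configuration $k'$, and we follow the chain $D(n)$,
$\sy{tick}\ D(n)\ k'$, $D(m)$ given by (Q7) and \eqref{eq:search}. In step (v), we
now add the witness $\expr{S(n,m,k)}$, which the initial configuration always
satisfies, and use \eqref{eq:search} in place of \eqref{eq:refl}.

This construction is computable, and apart from the ordering requirements it is
correct for every $e$. If some bounding pair satisfies the requirements, then $e$
is an inductive theorem by Theorem~\ref{thm:sound} and Lemma~\ref{lem:cons}.

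Conversely, let $e$ be an inductive theorem. Put $\alpha(k)=k$ for $k\geq0$. For
$k<0$, put $\alpha(k)=\omega+d$ if the machine halts exactly $d$ steps after
configuration $k$, and $\alpha(k)=\omega$ if there is no such $d$. Whenever
$S(n,m,k)$ holds, the machine halts from $k$. So in both cases above, the chain has
ranks below $\alpha(k)$. The proof of Lemma~\ref{lem:refl} only involves positive
$k$ and is unaffected. Lemma~\ref{lem:rank} gives the required bounding pair.
\end{proof}

\subsection{Completeness without auxiliary symbols}\label{sec:pf-flat}
Let $\LL$ and $(\succ,\succeq)$ be as in Theorem~\ref{thm:flat}. This is a bounding
pair, because $\to$ terminates and is closed under contexts.

A \emph{call} is a term $\sy f\ s_1\cdots s_k$ with $k=\arity(\sy f)$, where the
$s_i$ are semi-constructor terms whose variables have theory sorts. If we
substitute values for the variables of a call, the result is reducible by
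quasi-reductivity, and only at the root. The \emph{shape} of a call or a gsc term
is obtained by replacing each occurrence of a value or variable by a distinct fresh
variable. By flatness there are finitely many shapes, up to renaming.

For each shape $c$ of a call and each shape $d$ of a gsc term of the same type,
with disjoint variables, form the \emph{evaluation lemma}
\[
c\approx d\ [\varphi_{c,d}].
\]
Here $\varphi_{c,d}$ expresses the r.e.\ relation $c\to^*d$ between the values of
the variables of $c$ and $d$. Each evaluation lemma is an inductive theorem.

\begin{lem}\label{lem:eval}
Let $\HH$ contain all evaluation lemmas, and let $s\approx t\ [\psi]$ be an
inductive theorem. Then Bounded RI can remove each of $\ec\bullet st\bullet\psi$
and $\ec sstt\psi$ without leaving new goals.
\end{lem}

\begin{proof}
By (Case), replace the variables of $s,t$ outside $\Var(\psi)$ by shapes of gsc
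terms in all possible ways, and add a conjunct $y=y$ for each new variable $y$.
This gives finitely many contexts $\ec\varsigma st\tau\psi$ with three properties,
which all later steps preserve:
\begin{itemize}
\item all their variables occur in $\psi$;
\item their equation is an inductive theorem;
\item their bounds are $\bullet$, or $\varsigma\gamma\to^*s\gamma$ and
  $\tau\gamma\to^*t\gamma$ for all $\gamma$ respecting $\psi$.
\end{itemize}
We turn $s$ into a semi-constructor term in two phases.

\emph{Unfolding.} This phase is carried out once, and only if $s$ is itself a call.
Rename the rules $\ell\to r\ [\varphi]$ of $\LL$ apart from the context. Take all
pairs $(\delta,\varphi\delta)$ where $\delta$ is a most general unifier of $s$ and
$\ell$ that maps $\Var(\psi)\cup\Var(\varphi)$ to values and variables. These form a
cover set, since $s\gamma$ is a redex whenever $\gamma$ respects $\psi$. Apply
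(Case), and then (Simplify) with the corresponding rule. This is the usual
expansion step; compare \cite[Section~5.1]{HK26}.

\emph{Evaluation.} Suppose that $s=C[c\delta]$, where $c\delta$ is a call of shape
$c$. For each evaluation lemma $c\approx d\ [\varphi_{c,d}]$, extend $\delta$ to
$\delta_d$ by mapping the remaining variables of the lemma to fresh ones. Every
ground term has a gsc reduct, so we can split over the constraints
$\varphi_{c,d}\delta_d$. In the case for $d$, apply (Hypothesis) to obtain
$C[d\delta_d]$.

We check the ordering requirements when $\varsigma\neq\bullet$. If the left-hand
side has been rewritten before, then $\varsigma\gamma\to^+s\gamma$. If it has not,
then $s$ is not a call, so $c\delta$ is a strict subterm of $s$. In both cases
$\varsigma\gamma\succ c\delta\gamma\to^+d\delta_d\gamma$. Moreover
$\varsigma\gamma\to^+C[d\delta_d]\gamma$.

Finitely many such steps turn any given subterm $u$ of $s$ into a semi-constructor
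term, and leave the rest of the equation unchanged. We show this by induction on
$u$. A variable or symbol is a semi-constructor term or a call. If $u=u_1\ u_2$,
first turn $u_1$ and $u_2$ into semi-constructor terms $u_1'$ and $u_2'$. The term
$u_1'$ has a function type, so it is not a variable, and it has fewer arguments
than the arity of its head. Hence $u_1'\ u_2'$ is a semi-constructor term or a call.
A call needs one more step.

Now treat $t$ in the same way. This only substitutes values and variables in $s$,
so afterwards both sides are semi-constructor terms. For every $\gamma$ respecting
$\psi$, the terms $s\gamma$ and $t\gamma$ are convertible normal forms, and so they
are equal by ground confluence. Hence (Generalize) may replace $t$ by $s$, and
(Delete) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Provable equations are inductive theorems by Theorem~\ref{thm:sound}. For the
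converse, apply (Postulate) and (Induct) to all evaluation lemmas.
Lemma~\ref{lem:eval} removes the resulting goals as well as the original one.
\end{proof}

\section{The limits of RI in a fixed signature}\label{sec:limits}

One might hope that Theorem~\ref{thm:complete} holds with $\LL^+=\LL$. It does not.
We show that none of flatness, termination and ground confluence can be removed
from Theorem~\ref{thm:flat}, even if all bounding pairs are allowed. The three
examples are weakly normalizing, quasi-reductive integer LCSTRSs.

In each proof we assume that a derivation with $N$ states exists, and use the
terminology of Section~\ref{sec:pf-sound}. By Theorem~\ref{thm:sound}, all its
equations are inductive theorems. In the first two examples, terms of the sort
$\sy{res}$ are never strict subterms, and they are not all convertible. So if an
equation of the derivation has an instance and contains a variable $z::\sy{res}$,
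then it is $z\approx z$.

\subsection{Recursive data}
Take constructors $\sy o::\sy{nat}$, $\sy s::\sy{nat}\to\sy{nat}$ and
$\sy{ret}::\sy{nat}\to\sy{res}$, and define
$\sy f,\sy g,\sy h::\sy{nat}\to\sy{nat}\to\sy{res}$ by
\[
\begin{array}{rclcrcl}
\sy f\ (\sy s\ x)\ y&\to&\sy f\ x\ (\sy s^2\ y)&\quad&\sy f\ \sy o\ y&\to&\sy g\ y\ \sy o\\
\sy g\ (\sy s\ x)\ y&\to&\sy g\ x\ (\sy s^2\ y)&&\sy g\ \sy o\ y&\to&\sy{ret}\ y\\
\sy h\ (\sy s\ x)\ y&\to&\sy h\ x\ (\sy s^4\ y)&&\sy h\ \sy o\ y&\to&\sy{ret}\ y.
\end{array}
\]
This system is terminating and orthogonal. Identify $\sy s^a\ \sy o$ with the number
$a$. The terms $\sy f\ a\ b$, $\sy g\ a\ b$, $\sy h\ a\ b$ and $\sy{ret}\ b$ have
normal form $\sy{ret}\ \nu$, where the \emph{result} $\nu$ is $4a+2b$, $2a+b$,
$4a+b$ and $b$, respectively. So doubling twice agrees with quadrupling.

\begin{prop}\label{prop:data}
The inductive theorem $\sy f\ x\ \sy o\approx\sy h\ x\ \sy o$ is not provable in
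Unbounded RI, for any basis and any compatible ordering pair. In particular, it is
not provable in Bounded RI.
\end{prop}

\begin{proof}
Ground terms of type $\sy{nat}$, or of a function type built from $\sy{nat}$ and
$\sy{res}$, are convertible only to themselves. Given $B\geq1$, call a ground term
of sort $\sy{res}$ \emph{shallow} if it is $\sy{ret}\ b$, or $F\ a\ b$ with
$\min(a,b)\leq B$. Call $F\ a\ b$ and $F\ a'\ b'$ \emph{close} if $|a-a'|\leq B$.
Here $F\in\{\sy f,\sy g,\sy h\}$.

We claim that, for some $B$, the sides of every instance of sort $\sy{res}$ are
close or both shallow. This is clear for $z\approx z$. In the other equations of
sort $\sy{res}$, replace each variable of function type, in all possible ways, by a
symbol or by a term $F\ x$ with $x$ fresh. We obtain finitely many inductive
theorems that together have the same ground instances. In them, all arguments have
the form $\sy s^i\ \sy o$ or $\sy s^i\ x$. Let $B$ bound all exponents $i$.

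Consider one of these equations with a satisfiable constraint. Its sides have the
same result, as an affine function of the variables. If one side has two non-ground
arguments, then the linear part of that function is $4x+2y$, $2x+y$ or $4x+y$, or it
is $6x$, $3x$ or $5x$ when the two variables coincide. Otherwise it is $0$, $x$,
$2x$ or $4x$. So in the first case the other side has the same head and the same
variables in the same places, and all instances are close. If neither side has two
non-ground arguments, all instances are shallow. This proves the claim.

Call $\sy f\ a\ b$ \emph{initial} if its result is $16B$ and $b\leq B$. In that case
$a>3B$. Call a pair of convertible terms \emph{bad} if both are shallow and exactly
one is initial. We use the following observation:
\begin{quote}
$(\ast)$ If $\sy f\ a\ b$ and $\sy f\ a'\ b'$ form a bad pair, then $|a-a'|>2B$.
\end{quote}
Indeed, suppose that the first is initial and $|a-a'|\leq2B$. Then $a'>B$, so
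shallowness gives $b'\leq B$, and the second is initial too. In particular, close
terms never form a bad pair. Neither do the two ends of a rewrite step, since a
step from or to an initial term joins close terms.

The goal has an instance with the bad sides $\sy f\ (4B)\ \sy o$ and
$\sy h\ (4B)\ \sy o$. Take an instance with bad sides $u,v$ that is minimal for
``below'', and apply Lemma~\ref{lem:dec}. Cases (a) and (e) would give $u=v$. In
(b), in (c), and in (f) with $C\neq\square$, a successor has the same sides.

There remain (d), and (f) with $C=\square$. If $u'$ is shallow, then $(u,u')$ or
$(u',v)$ is bad. As a rewrite step is not bad, this contradicts minimality. If $u'$
is not shallow, then $u'\neq v$, and $u'$ is close to $v$ by the claim. It is also
close to $u$: in (f) by the claim, and in (d) because a step that changes the head
produces a shallow term. This contradicts $(\ast)$.
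\end{proof}

\subsection{Non-termination}
Take constructors $\sy{ok},\sy{fail}::\sy{res}$, and define
$\sy f::\sy{int}\to\sy{res}$ and $\sy g::\sy{int}\to\sy{int}$ by the following
rules, where $\circ\in\{+,-,*\}$:
\begin{gather*}
\sy f\ 0\to\sy{ok},\qquad
\sy f\ x\to\sy f\ (\sy g\ y)\ \ [y=x+1\vee y=x-1],\\
\sy g\ x\to x,\qquad \sy g\ x\to\sy g\ (\sy g\ x),\qquad
\sy g\ x\to(\sy g\ y)\circ(\sy g\ z)\ \ [x=y\circ z].
\end{gather*}
Extend $\sem\cdot$ by reading $\sy g$ as the identity. A ground term $u$ of a theory
sort has the unique normal form $\sem u$, and each ground term $\sy f\ u$ has the
unique normal form $\sy{ok}$. The system is flat and ground confluent.

\begin{prop}\label{prop:sep}
The equation $\sy f\ x\approx\sy{ok}\ [x\geq0]$ is provable in Unbounded RI over the
gsc terms, but it is not provable in Bounded RI with any bounding pair.
\end{prop}

\begin{proof}
Compare terms by rank, where the rank of $\sy f\ u$ is the absolute value of
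$\sem u$ and all other ground terms have rank $0$. This ordering pair is compatible.
Apply (Induct), and then (Case) with the cases $x:=0$ and $x>0\wedge y=x-1$. The
first is removed by (Simplify) and (Delete). The second simplifies to
$\sy f\ y\approx\sy{ok}$ and is removed by ($\HH$-Delete).

Now assume a proof in Bounded RI. By induction on a ground term $u::\sy{int}$, we
have $\sy g\ n\to^*u$ for $n=\sem u$. Hence all ground terms $\sy f\ u$ reduce to
one another. The ground terms of sort $\sy{res}$ therefore fall into at most three
classes of ${\succeq}\cap{\preceq}$, and a $\gtm$-descending sequence of two-element
multisets of such terms has at most six members.

For an instance $I$, let $d(I)\leq6$ be the greatest length of such a sequence that
lies strictly below $w(I)$, and put
\[
\mu(I)=(2N+2)\,d(I)+2N+1-\mathit{stage}(I)\ \geq\ 0.
\]
This number decreases when we pass to a successor. It also decreases when we pass to
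the instance $J$ of Lemma~\ref{lem:dec}(f), if $J$ has sort $\sy{res}$.

Give $\sy f\ u$ the \emph{position} $\sem u$, and give $\sy{ok}$ and $\sy{fail}$
position $0$. Replacing a strict subterm by a convertible one preserves the
position, and a rewrite step changes it by at most $1$. We show by induction on
$\mu(I)$ that the positions of the sides of an instance $I$ of sort $\sy{res}$
differ by at most $2^{\mu(I)}$.

In (a) and (e) the positions are equal. In (b), in (c), and in (f) with
$C\neq\square$, the difference is $0$ or that of a successor; for (c), recall that a
variable of sort $\sy{res}$ only occurs in $z\approx z$. In (d), and in (f) with
$C=\square$, we pass through $u'$ and add two differences, each at most
$2^{\mu(I)-1}$.

Since $\mu$ is bounded, so are these differences. But the goal has an instance with
sides $\sy f\ n$ and $\sy{ok}$ for every $n\geq0$.
\end{proof}

\subsection{Non-confluence}
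Take constructors $\sy a,\sy b::\sy{int}\to\sy{res}$ and $\sy{nil}::\sy{stk}$. The
defined symbols are $\sy c::\sy{res}$, $\sy h::\sy{res}\to\sy{res}$,
$\sy{push}::\sy{int}\to\sy{stk}\to\sy{stk}$,
$\sy{gen}::\sy{int}\to\sy{stk}\to\sy{res}$ and
$\sy{wrap}::\sy{int}\to\sy{res}\to\sy{res}$. In the rules below,
$d\in\{\sy a,\sy b\}$, $\circ\in\{+,-,*\}$, and $\chi$ is $n>m\wedge m\geq0$.
\begin{gather*}
\sy h\ (d\ x)\to d\ (x+1),\qquad \sy c\to\sy a\ 0,\qquad
\sy c\to\sy{gen}\ n\ \sy{nil}\ \ [n=n],\\
\sy{gen}\ n\ l\to\sy b\ 0,\qquad \sy{wrap}\ n\ z\to\sy b\ 0,\qquad
\sy{push}\ x\ l\to\sy{nil},\\
\sy{gen}\ n\ l\to\sy{gen}\ m\ (\sy{push}\ y\ l)\ \ [\chi\wedge y=y],\\
\sy{gen}\ n\ (\sy{push}\ x\ (\sy{push}\ y\ l))\to
  \sy{gen}\ m\ (\sy{push}\ (x\circ y)\ l)\ \ [\chi],\\
\sy{gen}\ n\ (\sy{push}\ x\ l)\to\sy{wrap}\ n\ (d\ x),\qquad
\sy{wrap}\ n\ z\to\sy{wrap}\ m\ (\sy h\ z)\ \ [\chi].
\end{gather*}
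The system is flat and quasi-reductive. To see that it terminates, charge $1$ for
each $\sy{push}$ and each calculation symbol, $2$ for each $\sy h$,
$1+3\max(\sem e,0)$ for each subterm $\sy{wrap}\ e$, and $2+3\max(\sem e,0)$ for
each subterm $\sy{gen}\ e$. A ground step never adds an occurrence of $\sy c$, and
it either removes one or lowers the total charge.

For $n\geq0$, the term $\sy h^n\ \sy c$ reduces to both $\sy a\ n$ and $\sy b\ n$.

\begin{prop}\label{prop:confl}
The inductive theorem $\sy a\ x\approx\sy b\ x\ [x\geq0]$ is not provable in Bounded
RI with any bounding pair.
\end{prop}

\begin{proof}
Call a ground term \emph{pure} if it is $\sy h^k\ (d\ e)$ with
$d\in\{\sy a,\sy b\}$, and \emph{red} if moreover $d=\sy a$. All other ground terms
of sort $\sy{res}$ are \emph{blue}. Every ground $e::\sy{int}$ is a theory term, so
the $\sy{gen}$-rules can build it on the stack when $n$ is large enough. Hence
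$\sy c$ reduces to some $\sy{wrap}\ m\ u$ for each pure $u$, and therefore
\[
\sy c\succeq u\quad\text{for every pure term }u.
\]
Reduction preserves purity. On terms without $\sy c$, it preserves the colour and
the absence of $\sy c$. Convertible terms of function type have the same head, which
gives:
\begin{quote}
$(\dagger)$ If $p\conv q$ and the terms $C[p]$ and $C[q]$ have different colours,
then $C=\sy h^k\ \square$ for some $k\geq0$.
\end{quote}
Define the \emph{level} of $\sy h^k\ (d\ e)$ as $k+\sem e$, and that of
$\sy h^k\ u$ as $k$ if $u$ is headed by $\sy c$, $\sy{gen}$ or $\sy{wrap}$.
Convertible terms have the same level. By flatness, there is a bound $B$ on the size
of the sides of instances that use a gsc substitution. Such a side is pure if its
level exceeds $B$.

\emph{Step 1.} Call an instance \emph{mixed} if its sides are pure and have
different colours. We find a mixed instance whose weight consists of its own sides.
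Apply Lemma~\ref{lem:dec} to a mixed instance of level greater than $B$. Case (a) is
impossible. Cases (b), (c) and (d) give a mixed successor of the same level. In (e)
the common head must be $\sy h$, and we get a mixed successor whose level is one
lower.

In (f), the term $u'$ is pure because of its level. If it has the colour of $u$, we
again get a mixed successor of the same level. Otherwise $(\dagger)$ shows that $J$
is mixed, and $J$ is the instance we want. Start from the goal with $x:=B+2N+1$. As
we can pass to a successor fewer than $2N$ times, this last case must occur. Let
$p_0,q_0$ be the sides of the instance found.

\emph{Step 2.} We show by well-founded induction that the sides of an instance $I$
of sort $\sy{res}$ have the same colour, provided they do not contain $\sy c$ and
$\ms{p_0,q_0}\gem w(I)$. This contradicts Step~1. Cases (a)--(d) are immediate. In
(e) the common head determines the colour, unless it is $\sy h$, in which case the
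induction hypothesis applies.

In (f) we first show that $q$ does not contain $\sy c$. This is clear if $u'=v$.
Otherwise the step is (Hypothesis) of Bounded RI, so $\pi\succ q$ for some element
$\pi$ of $w(I)$. We have $p_0\succeq\pi$ or $q_0\succeq\pi$, and hence
$\sy c\succeq\pi$. If $q$ contained $\sy c$, we would get
$\pi\succ q\succeq\sy c\succeq\pi$, which is impossible. Now $u$ and $u'$ have the
same colour, by $(\dagger)$ or by the induction hypothesis for $J$. So do $u'$ and
$v$, because they are equal or by the induction hypothesis for the successor.
\end{proof}

By Theorem~\ref{thm:complete}, Bounded RI does prove all three equations in the
respective extensions $\LL^+$.

\section{Ground Confluence}\label{sec:gc}

Following Aoto and Toyama~\cite{AT16}, Hagens and Kop use RI to prove ground
confluence. They associate \emph{critical peaks} $v_1\leftarrow u\to v_2\ [\varphi]$
with an LCSTRS \cite[Section~8.1]{HK26}. We only need two facts about them. An
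effective system has finitely many, up to renaming, and $u\gamma\to v_i\gamma$ for
$i=1,2$ whenever $\gamma$ respects $\varphi$. Let $\EE_{CP}$ consist of the
corresponding contexts $\ec{v_1}{v_1}{v_2}{v_2}\varphi$.

By \cite[Corollary~8.12]{HK26}, a terminating, quasi-reductive LCSTRS is ground
confluent if Bounded RI derives $(\EE_{CP},\emptyset)\vdash^*(\emptyset,\HH)$ with a
bounding pair that satisfies $u\succ v_i\ [\varphi]$ for all critical peaks. For
flat integer systems this criterion is exact.

\begin{cor}
A flat, terminating, quasi-reductive integer LCSTRS is ground confluent if and only
if Bounded RI derives $(\EE_{CP},\emptyset)\vdash^*(\emptyset,\HH)$ for some $\HH$,
with the bounding pair of Theorem~\ref{thm:flat}.
\end{cor}

\begin{proof}
Sufficiency is the cited result, since $\succ$ contains $\to$. Conversely, let the
system be ground confluent. Apply (Postulate) and (Induct) to the evaluation lemmas.
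Each equation $v_1\approx v_2\ [\varphi]$ is an inductive theorem, so
Lemma~\ref{lem:eval} removes all goals.
\end{proof}

\section{Conclusion \& Future Work}

For effective systems, the soundness theorem of Bounded RI has a converse once a
fixed set of coding functions is available. These functions cannot be omitted in
general, but flat integer programs that are terminating and ground confluent do not
need them. Soundness itself only requires that normalizing a subterm never makes a
term larger, and the resulting calculus proves strictly more. We close with two
questions that these results leave open.

\para{Decidable theories.}
Our derivations use Diophantine constraints. They show that proofs exist, but they
are not meant as input for an SMT solver. It would be useful to identify classes of
programs for which lemmas with linear constraints suffice.

\para{Ground confluence with recursive data.}
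The proof of Theorem~\ref{thm:complete} encodes the goal under the bounds $\bullet$,
which are not available in $\EE_{CP}$. We do not know whether a fixed extension also
makes the critical peak criterion complete for systems that are not flat.

\end{document}
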